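\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\sv}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\ccP}{\mathscr P}
\newcommand{\ccD}{\mathscr D}
\newcommand{\K}{\mathscr K}
\newcommand{\hn}{\widehat\nabla}
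\newcommand{\hC}{\widehat C}

\title[Incompressible irrotational viscous fluids]{On the Cauchy problem for
incompressible irrotational relativistic viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reconsider Disconzi's well-posedness theorem for Einstein's equations coupled
to an incompressible irrotational viscous fluid. Its existence assertion is false
as stated: we exhibit analytic data on the three-torus that have no development.
We give a short proof of a corrected theorem. Taking the potential of the dynamic
velocity as a wave coordinate reduces the equations to a symmetric hyperbolic
system for the metric and the entropy. This gives geometric uniqueness and the
domain of dependence property for smooth data, Gevrey regularity for every index,
and a necessary and sufficient condition for existence. For analytic equations of
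state, the condition holds for analytic data that are compatible to all orders,
and for their smooth limits.
\end{abstract}

\maketitle

\section{Introduction.}

The oldest way of describing viscosity in General Relativity is to add first
derivatives of the velocity to the stress-energy tensor of an ideal fluid
\cite{Eckart}. Lichnerowicz proposed a variant in which the velocity is weighted
by the enthalpy \cite{Lich}, and Pichon studied its analytic Cauchy problem
\cite{Pichon}. Without further restrictions, these models are now regarded as
acausal and ill-posed; see the introduction of \cite{Patel}. The main theorem of
Disconzi \cite{D} states that Lichnerowicz's model is well-posed and causal in
Gevrey spaces if the fluid is incompressible and irrotational. The argument
differentiates the equations up to fourth order and applies the theory of Leray
and Ohya \cite{LO}. Related Gevrey results appear in \cite{CD}, which allows
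vorticity under additional restrictions on the data, and in \cite{DKS}, which
treats bulk viscosity.

We set out to give a simpler proof of the theorem of \cite{D}. \emph{We do not
prove it at full strength, because its existence assertion is false.} We give
explicit counterexamples. We then prove the other assertions in a stronger form,
and we prove existence under the hypothesis that the argument of \cite{D} uses
tacitly.

We keep the setting of \cite{D}. The metric $g$ has signature $(+---)$. The fluid
has four-velocity $u$, rest mass density $r$, specific entropy $s$, and energy
density $\varrho=\ccP(r,s)$. Its index $F$, temperature $\theta$, and pressure $p$
are given by the first law of thermodynamics:
\begin{equation}\label{first_law}
d\varrho=F\,dr+r\theta\,ds,\qquad p=rF-\varrho,
\qquad\text{so that}\quad dp=r\,dF-r\theta\,ds.
\end{equation}
We call the equation of state $\ccP$ \emph{admissible} if it satisfies the
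hypotheses of \cite{D}: it is smooth, $F$ and $\theta$ are positive, $(F,s)$ can
serve as independent variables, and $\partial r/\partial F\geq r/F$. We say that
it is analytic, or of Gevrey class $\ga^{(\si)}$, if $r$, $p$, and $\theta$ are
such functions of $(F,s)$. The Gevrey spaces are defined in appendix
\ref{appendix}.

Put $C=Fu$, $\pi_{\al\be}=g_{\al\be}-u_\al u_\be$, and
\begin{equation}\label{T}
T_{\al\be}=(p+\varrho)u_\al u_\be-p\,g_{\al\be}
+2\sv\,\pi_\al^\rho\pi_\be^\mu\nabla_\rho C_\mu .
\end{equation}
For fixed constants $\sv>0$ and $\K>0$, the equations are
\begin{equation}\label{ENS}
R_{\al\be}-\tfrac12Rg_{\al\be}=\K T_{\al\be},\quad
\nabla^\al T_{\al\be}=0,\quad \nabla_\al(ru^\al)=0,\quad u^\al u_\al=1 .
\end{equation}
The fluid is incompressible and irrotational when
\begin{equation}\label{II}
\nabla_\al C^\al=0,\qquad \Om:=dC=0 .
\end{equation}

\begin{definition}
An \emph{initial data set} $\cI=(\Si,g_0,\kappa,v,s_0,r_0)$ consists of a compact
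three-manifold $\Si$ and the following smooth fields on it: a negative definite
metric $g_0$, a symmetric two-tensor $\kappa$, a vector field $v$, and positive
functions $s_0$, $r_0$. We require that the one-form $c=F_0\,g_0(v,\cdot)$ be
closed, where $F_0=F(r_0,s_0)$, and that the Einstein constraints hold, with the
normal derivative of $C$ computed from \eqref{II}.

A \emph{development} of $\cI$ is a smooth solution of \eqref{ENS} and \eqref{II}
to the future of a Cauchy surface $\Si$, with unit normal $n$, such that $g$ and
$\mathcal L_ng$ restrict to $g_0$ and $\kappa$, and such that on $\Si$ we have
$s=s_0$, $r=r_0$, and $u=\sqrt{1+|v|^2}\,n+v$.
\end{definition}

The condition $dc=0$ is necessary, since $c$ is the pull-back of $C$ to $\Si$.
For an admissible equation of state and data in $\ga^{(\si)}$, $1\leq\si<2$,
\cite[Theorem 1.2]{D} makes three assertions:
\begin{itemize}
\item[(E)] a development exists, with $s>0$ and $r>0$;
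\item[(R)] it satisfies $g\in\ga^{9,(\si)}$ and $u,s,r\in\ga^{8,(\si)}$;
\item[(U)] it has the geometric uniqueness and domain of dependence properties.
\end{itemize}

In sections \ref{system_section} and \ref{data_section} we associate to $\cI$ a
determined hyperbolic system on $M_T=[0,T]\times\Si$, whose solution we call the
\emph{reduced solution}. The equations left out of that system are collected in a
quantity $\ccD$, the \emph{defect}, defined in \eqref{defect}. The derivatives
$\partial_t^j\ccD|_{t=0}$ can be computed from the data without solving any
differential equation. We call $\cI$ \emph{compatible to order $k$} if they vanish
for $j\leq k$. Our main result is the following.

\begin{theorem}\label{main}
Let $\cI$ be an initial data set, with an admissible equation of state. For some
$T>0$, the reduced solution $(g,u,s,r)$ exists on $M_T$, is smooth, and has $s>0$
and $r>0$. Moreover:
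\begin{enumerate}
\item[(i)] $\cI$ has a development if and only if $\ccD=0$ near $\Si$. In that
case the reduced solution is a development, after decreasing $T$, and every
development is isomorphic to it near $\Si$.
\item[(ii)] Let $\cI'$ be a second data set with the same equation of state, and
take $T$ so that both reduced solutions exist. If a diffeomorphism $f:S\to S'$
between open subsets of $\Si$ and $\Si'$ carries $\cI|_S$ to $\cI'|_{S'}$, then
$\mathrm{id}\times f$ maps the future domain of dependence $D_g(S)$ onto
$D_{g'}(S')$ and carries $(g,u,s,r)$ to $(g',u',s',r')$.
\item[(iii)] If $\cI$ and the equation of state are of class $\ga^{(\si)}$, where
$1\leq\si<\infty$, then $g,u,s,r\in\ga^{m,(\si)}(M_T)$ for every $m$.
\item[(iv)] Let the equation of state be analytic. If $\cI$ is analytic, it has a
development if and only if it is compatible to all orders. Every data set that is
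a $C^\infty$ limit of such analytic data sets on $\Si$ also has a development.
\end{enumerate}
\end{theorem}

Thus (R) and (U) hold whenever a development exists, and the restriction $\si<2$
is unnecessary. In (iii), the Gevrey regularity of the equation of state is also
needed for the Leray-Ohya theorem used in \cite{D}. In (ii), some normalization
such as a common $T$ is unavoidable, since either development could be shortened.

The next theorem shows that (E) fails.

\begin{theorem}\label{counter}
Let $\sv>0$ and $\K>0$ be arbitrary, and let $\Si=\TT^3$.
\begin{enumerate}
\item[(a)] If an admissible equation of state has a state with $r,s,\varrho>0$ and
$\partial r/\partial F>r/F$, then some data set with constant components has no
development.
\item[(b)] For the admissible equation of state $\ccP=\frac12r^2+s$, there is an
analytic data set that is not induced by any smooth solution of \eqref{ENS}, even
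if \eqref{II} is not imposed.
\item[(c)] For every $k$, there are an analytic admissible equation of state and a
constant data set that is compatible to order $k$ but has no development. For
every $\si>1$, there is such an example with an equation of state in
$\ga^{(\si)}$ and compatibility to all orders.
\end{enumerate}
\end{theorem}

Part (b) is included because \cite[Definition 1.1]{D} lists only \eqref{T} and
\eqref{ENS}, although the proof there uses \eqref{II} throughout. Assertion (E)
fails on both readings. By (c), no fixed finite order of compatibility repairs it.

The gap in \cite{D} is in section 4 there, in the return from the differentiated
system to the original one. That step approximates $\cI$ by analytic data and takes
the corresponding analytic solutions to satisfy \eqref{II}, which the evolution
does not preserve. Assuming that such an approximation exists implies the
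hypothesis of Theorem \ref{main}(iv). We leave one case undecided: non-analytic
data that are compatible to all orders, for an analytic equation of state, but are
not limits of the kind in (iv).

The simplification comes from one observation. By \eqref{II}, we have locally
$C=d\phi$ with $\Box_g\phi=0$, so $\phi$ can be one of the wave coordinates. Then
$C$ is no longer an unknown, and the viscous stress is a Christoffel symbol, of
lower order in Einstein's equations. What remains is a wave equation for $g$ and a
transport equation for $s$.

The ingredients are not new. The potential $\phi$ is classical for stiff fluids
\cite{TT}. The closest precedent for our gauge is the work of Beyer and Oliynyk
\cite{BO}, who use a solution of the wave equation as time in a wave gauge for the
conformal Einstein-scalar field equations. Wave gauges relative to a background
metric are in \cite{HE}, the first order reduction follows Fischer and Marsden
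\cite{FM}, and the regularity argument follows Alinhac and M\'etivier \cite{AM}.
We know of no earlier counterexample to (E).

Section \ref{system_section} derives the reduced system, and section
\ref{data_section} treats its characteristics and Cauchy data. Theorems \ref{main}
and \ref{counter} are proved in sections \ref{proof_section} and
\ref{counter_section}. Appendix \ref{appendix} contains what we need about
symmetric hyperbolic systems.

\smallskip
\noindent\textbf{Convention.} Spacetime indices are Greek and spatial indices are
Latin. A dot denotes $u^\al\partial_\al$, and $\Si$ is identified with $\{t=0\}$.

\section{A reduced system of equations.}\label{system_section}

\subsection{The entropy equation.}
Set
\[
B_{\al\be}=\pi_\al^\rho\pi_\be^\mu\nabla_\rho u_\mu
=F^{-1}\pi_\al^\rho\pi_\be^\mu\nabla_\rho C_\mu,\qquad
\Theta=B^\al_\al=\nabla_\al u^\al .
\]
In any solution of \eqref{ENS} the tensor $T_{\al\be}$ is symmetric, and hence so
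is $B$. The quantity $|B|^2=B_{\al\be}B^{\al\be}$ is positive unless $B=0$. Since
$T_{\al\be}u^\be=\varrho u_\al$,
\[
0=u^\be\nabla^\al T_{\al\be}
=\nabla^\al(\varrho u_\al)-T_{\al\be}\nabla^\al u^\be
=\dot\varrho+(\varrho+p)\Theta-2\sv F|B|^2 .
\]
Using \eqref{first_law} and $\dot r=-r\Theta$, we obtain
\begin{equation}\label{entropy}
r\theta\,\dot s=2\sv F|B|^2 .
\end{equation}

\subsection{The gauge.}
On $\RR\times\Si$ define, from the data alone,
\[
\hC=dt+c,\qquad \widehat g=\hC\otimes\hC+g_0,\qquad X=\partial_t .
\]
Locally $\hC=d\phi$, and in the coordinates $(\phi,x^i)$ the metric
$\widehat g=d\phi^2+g_0$ is a product, with $X=\partial_\phi$. Its Levi-Civita
connection $\hn$ therefore satisfies $\hn\hC=0$ and $\hn X=0$. Also
$\hn_X=\partial_t$, and this operator commutes with $\hn$.

For another Lorentzian metric $g$, put
\[
\Gamma^\la_{\al\be}=\tfrac12g^{\la\mu}
(\hn_\al g_{\be\mu}+\hn_\be g_{\al\mu}-\hn_\mu g_{\al\be}),\qquad
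Z^\la=g^{\al\be}\Gamma^\la_{\al\be}.
\]
Since $\Gamma$ is the difference of the two connections,
\begin{equation}\label{key}
\nabla_\al\hC_\be=-\Gamma^\la_{\al\be}\hC_\la,\qquad
\nabla^\al\hC_\al=-Z^\la\hC_\la .
\end{equation}
Finally, let $N_0=(F_0\sqrt{1+|v|^2})^{-1}$.

\begin{lemma}\label{gauge}
Near $\Si$, every development is isomorphic to one on some $M_T$ for which
$C=\hC$ and $Z=0$, and for which $g=N_0^2dt^2+g_0$ at $t=0$.
\end{lemma}

\begin{proof}
Let $y$ be the wave map from a neighborhood of $\Si$ in the development into
$(\Si,g_0)$, with $y|_\Si=\mathrm{id}$ and $dy(n)=0$. It exists because in
coordinates it solves a semilinear system of wave equations. The form $C-y^*c$ is
closed and pulls back to zero on $\Si$. On a collar of $\Si$ it therefore equals
$d\tau$, with $\tau|_\Si=0$.

The differential of $\Phi=(\tau,y)$ is the identity on $T\Si$ and sends $n$ to
$C(n)X=N_0^{-1}X$. So $\Phi$ maps a neighborhood of $\Si$ diffeomorphically onto
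some $M_T$, and the transported metric has the stated form at $t=0$. By
construction, $\Phi^*\hC=d\tau+y^*c=C$. In the product coordinates $(\phi,x^i)$,
the equations $Z^i=0$ are the wave map equations for $y$. The remaining component
is $Z^\la\hC_\la=-\nabla^\al C_\al=0$.
\end{proof}

\subsection{The equations.}
We now take $g$ and $s$ as the only unknowns, and \emph{define}
\begin{equation}\label{fluid}
C=\hC,\qquad F=(g^{\al\be}C_\al C_\be)^{1/2},\qquad
u^\al=F^{-1}g^{\al\be}C_\be,\qquad r=r(F,s).
\end{equation}
By \eqref{key}, both $B_{\al\be}$ and $T_{\al\be}$ are symmetric, and they are
functions of $(x,g,\hn g,s)$. The \emph{reduced system} is
\begin{equation}\label{reduced}
R_{\al\be}-\nabla_{(\al}Z_{\be)}
=\K\big(T_{\al\be}-\tfrac12g_{\al\be}T^\mu_\mu\big),\qquad
r\theta\,\dot s=2\sv F|B|^2 .
\end{equation}
As usual, $R_{\al\be}-\nabla_{(\al}Z_{\be)}$ equals
$-\frac12g^{\mu\nu}\hn_\mu\hn_\nu g_{\al\be}$ plus a function of $(x,g,\hn g)$.
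Thus \eqref{reduced} has the form
\begin{equation}\label{wave}
g^{\mu\nu}\hn_\mu\hn_\nu g=Q(x,g,\hn g,s),\qquad
u^\mu\partial_\mu s=q(x,g,\hn g,s).
\end{equation}
The \emph{defect} of a solution is
\begin{equation}\label{defect}
\ccD=\big(Z,\ \nabla_\al(ru^\al)\big).
\end{equation}

\section{Characteristics and initial data.}\label{data_section}

\subsection{Characteristics.}
Introduce an unknown $P_\nu$ that stands for $\hn_\nu g$; we suppress the two
indices of $g$. Let
\[
E^{\mu\la\nu}=X^\la g^{\mu\nu}+X^\nu g^{\mu\la}-X^\mu g^{\la\nu},
\]
and consider the following system for $U=(g,P,s)$:
\begin{equation}\label{first_order}
\partial_tg=X^\nu P_\nu,\qquad
E^{\mu\la\nu}\hn_\mu P_\nu=X^\la Q(x,U),\qquad
u^\mu\partial_\mu s=q(x,U).
\end{equation}
We restrict $U$ to the open set $\cO$ on which $g$ is Lorentzian, $X$, $dt$, and
$\hC$ are timelike, and $(F,s)$ is a state with $r,s>0$. The vector $X$ fixes the
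time orientation.

The system is symmetric, because $E^{\mu\la\nu}=E^{\mu\nu\la}$. Let $\xi$ be a
future timelike covector. Then $X^\mu\xi_\mu>0$ and $u^\mu\xi_\mu>0$. Moreover,
\[
E^{\mu\la\nu}\xi_\mu P_\la P_\nu
=2(X\cdot P)(\xi\cdot P)-(X\cdot\xi)(P\cdot P)
\]
is positive definite in $P$: it is twice the stress-energy tensor of a massless
scalar field with gradient $P$, evaluated on two future timelike vectors. The
suppressed indices are contracted with any fixed Riemannian metric. Writing
\eqref{first_order} as $A^\mu\partial_\mu U=b$, we have shown that
\begin{equation}\label{positive}
A^\mu\xi_\mu>0\quad\text{for every future timelike covector $\xi$.}
\end{equation}
In particular, the system is symmetric hyperbolic.

A solution of \eqref{wave} gives a solution of \eqref{first_order}, with
$P=\hn g$. For the converse, write the middle equation as
\[
X^\la\big(g^{\mu\nu}\hn_\mu P_\nu-Q\big)
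+g^{\la\mu}X^\nu\big(\hn_\mu P_\nu-\hn_\nu P_\mu\big)=0 .
\]
Contraction with $X_\la$ shows that the first term vanishes, and hence so does the
second. Therefore $\partial_tP_\mu=\hn_\mu(X^\nu P_\nu)=\partial_t\hn_\mu g$. If
$P=\hn g$ at $t=0$, this identity persists and \eqref{wave} holds.

\subsection{Cauchy data.}
At $t=0$ we prescribe
\begin{equation}\label{cauchy}
g=N_0^2dt^2+g_0,\qquad \partial_tg_{ij}=N_0\kappa_{ij},\qquad Z=0,\qquad s=s_0 .
\end{equation}
There we have $Z_0=\frac12N_0^{-2}\partial_tg_{00}+\cdots$ and
$Z_i=N_0^{-2}\partial_tg_{0i}+\cdots$, where the omitted terms are fixed by the
first two conditions. So $Z=0$ determines $\partial_tg_{0\al}$ uniquely, and we set
$P=\hn g$ initially. Since $\hC(n)=N_0^{-1}$ and $\hC$ pulls back to $c$, the
definitions \eqref{fluid} give $F=F_0$, $r=r_0$, and $u=\sqrt{1+|v|^2}\,n+v$. The
values \eqref{cauchy} thus lie in $\cO$ and induce $\cI$.

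The \emph{reduced solution} is the solution of \eqref{reduced} and \eqref{cauchy},
completed by \eqref{fluid}. Differentiating \eqref{first_order} repeatedly
expresses each $\partial_t^j\ccD|_{t=0}$ in terms of finitely many derivatives of
the data, and of the thermodynamic functions at $(F_0,s_0)$.

\section{Proof of Theorem \ref{main}.}\label{proof_section}

By \eqref{positive} and Theorem \ref{hyp}(a), the problem \eqref{first_order},
\eqref{cauchy} has a unique smooth solution on some $M_T$, with values in $\cO$.
This is the reduced solution. The function $t$ has timelike gradient and compact
level sets, so $\Si$ is a Cauchy surface.

\smallskip
\emph{Proof of (i).} Suppose $\ccD=0$ on $M_T$. Then \eqref{reduced} contains
Einstein's equations, and the Bianchi identity gives $\nabla^\al T_{\al\be}=0$.
Conservation of mass is part of $\ccD=0$. The equations $u^\al u_\al=1$ and $dC=0$
hold by construction, and $\nabla_\al C^\al=0$ follows from \eqref{key}. So the
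reduced solution is a development.

Conversely, put a given development in the gauge of Lemma \ref{gauge}. It then
satisfies \eqref{fluid}, \eqref{cauchy}, and $\ccD=0$. By Einstein's equations and
\eqref{entropy}, it also satisfies \eqref{reduced}. By uniqueness, it is the
reduced solution near $\Si$.

\smallskip
\emph{Proof of (ii).} Identify $[0,T]\times S$ with $[0,T]\times S'$ by
$\mathrm{id}\times f$. The system \eqref{first_order} and its Cauchy data are
built locally from $\cI$, so on this set $U$ and $U'$ solve the same equations with
the same initial values. Their difference $W$ solves a linear homogeneous system
with principal part $A^\mu(x,U)\partial_\mu W$.

Let $z\in D_g(S)$, that is, $J_g^-(z)\cap\Si\subset S$. Since $\partial_t$ is
timelike, $J_g^-(z)\subset[0,T]\times S$. By \eqref{positive} and Theorem
\ref{hyp}(b), $W(z)=0$. Hence $U=U'$ on $D_g(S)$.

The set $D_g(S)$ is open in $M_T$ and contains the compact set $J_g^-(z)$. While a
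past $g'$-causal curve from $z$ stays in $D_g(S)$, it is $g$-causal, and so it
stays in $J_g^-(z)$. It therefore never leaves $D_g(S)$, and it can end only on
$S$. This shows $D_g(S)\subset D_{g'}(S')$. Equality follows by symmetry.

\smallskip
\emph{Proof of (iii).} The coefficients of \eqref{first_order} and the values
\eqref{cauchy} are of class $\ga^{(\si)}$, so Proposition \ref{gevrey} applies to
$U$. By \eqref{fluid}, $u$ and $r$ are $\ga^{(\si)}$ functions of $(x,U)$.

\smallskip
\emph{Proof of (iv).} Compatibility to all orders is necessary by (i). Suppose it
holds and $\cI$ is analytic. We claim that $\ccD=0$ on every slab $M_T$ on which
the reduced solution exists. Let $t_*\geq0$ be the largest time such that $\ccD$
and all its derivatives vanish on $[0,t_*]\times\Si$, and suppose $t_*<T$. By
Proposition \ref{gevrey} with $\si=1$, $U(t_*,\cdot)$ is analytic. By the
Cauchy-Kovalevskaya theorem and uniqueness, $U$ is analytic in $(t,x)$ for a short
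time after $t_*$. Then $\ccD$ vanishes there too, which contradicts the choice of
$t_*$.

Finally, let $\cI_j\to\cI$ in $C^\infty$, with each $\cI_j$ analytic and
compatible to all orders. By Theorem \ref{hyp}(a), the reduced solutions exist for
large $j$ on a common slab and converge there in $C^\infty$ to that of $\cI$. Their
defects vanish on this slab by the claim, so $\ccD=0$. Now apply (i). \qed

\section{Proof of Theorem \ref{counter}.}\label{counter_section}

The non-existence arguments use only \eqref{entropy} from the preceding sections.
The three examples have
\[
v=0,\qquad g_0=-h_0,\qquad \kappa=2\eta\,g_0,
\]
where $h_0$ is a Riemannian metric on $\TT^3=(\RR/2\pi\mathbb Z)^3$ and $\eta$ is a
constant. Then $u=n$ on $\Si$, so that there
\begin{equation}\label{umbilic}
B^\al_\be=\eta\,\pi^\al_\be,\qquad \Theta=3\eta,\qquad |B|^2=3\eta^2,\qquad
T_{\al\be}n^\be=\varrho\,n_\al .
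\end{equation}
We have $c=0$, and the momentum constraint holds because $\eta$ is constant. The
only condition on the data is the Hamiltonian constraint
\begin{equation}\label{hamiltonian}
\tfrac12R(h_0)+3\eta^2=\K\,\ccP(r_0,s_0).
\end{equation}

\subsection{Incompressibility is not preserved.}
We prove (a). In a development, $\dot r=-r\Theta$ and $\dot F=-F\Theta$.
Differentiating $r=r(F,s)$ along $u$ and using \eqref{entropy} gives
\begin{equation}\label{obstruction}
\Big(F\frac{\partial r}{\partial F}-r\Big)\Theta
=\frac{2\sv F}{r\theta}\,\frac{\partial r}{\partial s}\,|B|^2 .
\end{equation}
Take $h_0$ flat, let $(r_0,s_0)$ be the given state, and let
$\eta=\pm\sqrt{\K\ccP(r_0,s_0)/3}$. Both signs satisfy \eqref{hamiltonian}. By
\eqref{umbilic}, the left side of \eqref{obstruction} on $\Si$ is non-zero and odd
in $\eta$, while the right side is even in $\eta$. So at least one of the two data
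sets has no development.

\subsection{Irrotationality is not preserved.}
We prove (b). For $\ccP=\frac12r^2+s$ we have $F=r$, $r\theta=1$, and
$p=\frac12r^2-s$. This equation of state is admissible, and incompressibility
coincides with conservation of mass. For small $\ve\neq0$, take
\begin{gather*}
h_0=\big(1+\ve\cos x^1+\ve\cos2x^2\big)^4\,\delta_{ij}\,dx^idx^j,\\
\eta=-\sqrt\K,\qquad s_0=1,\qquad r_0=\sqrt{4+R(h_0)/\K}.
\end{gather*}
These data are analytic and satisfy \eqref{hamiltonian}.

Suppose a smooth solution of \eqref{ENS} induces them. The symmetry of $B$ means
that the distribution $u^\perp$ is integrable, and $\Si$ is one of its leaves. Near
any point of $\Si$ we may therefore write
\[
g=N^2dt^2-h_{ij}\,dx^idx^j,\qquad u=N^{-1}\partial_t,\qquad
B^j_i=\tfrac1{2N}h^{jk}\partial_th_{ki}.
\]
Let $\overline\nabla$ and $\Delta$ be the connection and Laplacian of $h$. Set
$\psi=NF$, so that $C=\psi\,dt$. The equation $\nabla_\al T^\al_i=0$ reads
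\[
\varrho\,\partial_iN+\partial_i(Np)-2\sv\,\overline\nabla_j(\psi B^j_i)=0 .
\]
Since $T^0_i=0$, the momentum constraint on each leaf gives
$\overline\nabla_jB^j_i=\partial_i\Theta$. Together with \eqref{first_law} and
$r\theta=1$, this yields
\begin{equation}\label{momentum}
(r\delta^j_i-2\sv B^j_i)\,\partial_j\psi
=N\partial_is+2\sv\psi\,\partial_i\Theta .
\end{equation}
At $t=0$ the right side vanishes, and $r_0-2\sv\eta>0$. Hence $\psi$ is constant
there. In particular $\Om=d\psi\wedge dt$ vanishes on $\Si$, so the fluid does
start out incompressible and irrotational. Rescale $t$ so that $\psi=1$, and thus
$N=r_0^{-1}$, on $\Si$.

Equation \eqref{entropy} and the Raychaudhuri equation are
\[
\partial_ts=2\sv\psi|B|^2,\qquad
\partial_t\Theta=\Delta N-N|B|^2-\tfrac12\K N(\varrho+3p-2\sv F\Theta).
\]
On $\Si$, therefore, $\partial_ts$ is constant and
$\partial_t\Theta=\Delta r_0^{-1}+G(r_0)$, for a smooth function $G$ of one
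variable. Differentiate \eqref{momentum} in $t$ at $t=0$, where the spatial
derivatives of $\psi$, $s$, and $\Theta$ vanish. With $d$ now denoting the
exterior derivative on $\Si$, we get
\[
d(\partial_t\psi)=\frac{2\sv}{r_0-2\sv\eta}\,d\big(\Delta r_0^{-1}+G(r_0)\big).
\]
The left side is closed. Hence
\begin{equation}\label{wedge}
dr_0\wedge d\big(\Delta r_0^{-1}\big)=0\quad\text{on }\Si .
\end{equation}

On the other hand, $R(h_0)=8\ve(\cos x^1+4\cos2x^2)+O(\ve^2)$ in $C^\infty$, so
\begin{align*}
r_0&=2+\frac{2\ve}{\K}(\cos x^1+4\cos2x^2)+O(\ve^2),\\
\Delta r_0^{-1}&=\frac{\ve}{2\K}(\cos x^1+16\cos2x^2)+O(\ve^2).
\end{align*}
The left side of \eqref{wedge} is then
\[
24\,\ve^2\K^{-2}\sin x^1\sin2x^2\,dx^1\wedge dx^2+O(\ve^3).
\]
For small $\ve\neq0$ this is not identically zero, a contradiction.

\subsection{Compatibility to high order is not enough.}
We prove (c). For a smooth function $\chi>0$ on $[0,\infty)$ with $\chi'\geq0$ and
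$\chi(1)=1$, let
\[
\ccP=\tfrac12\chi(s)r^2+s .
\]
Then $F=\chi(s)r$ and $r\theta=1+\frac12\chi'(s)r^2$, so $\ccP$ is admissible. Take
$h_0$ flat, $r_0=2$, $s_0=1$, and $\eta=\sqrt\K$. These data satisfy
\eqref{hamiltonian}.

If $\chi\equiv1$, a development exists. It is given by $g=d\tau^2-a(\tau)^2h_0$,
$u=\partial_\tau$, and $r=2a^{-3}$, where $a$ and $s$ solve
\[
\dot a/a=\sqrt{\K(\tfrac12r^2+s)/3},\qquad \dot s=6\sv r(\dot a/a)^2,\qquad
a(0)=s(0)=1.
\]
Indeed, these are the Friedmann equation and the energy equation, which imply the
remaining Einstein equations because $\dot a\neq0$. The form $C=r\,d\tau$ is closed
and divergence-free. By Theorem \ref{main}(i), the data are compatible to all
orders when $\chi\equiv1$.

Each compatibility condition involves only finitely many derivatives of $\chi$ at
$s=1$. The data are therefore compatible to order $k$ when
$\chi=1+\frac12(s-1)^{2\ell+1}$ and $\ell$ is large. They are compatible to all
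orders for the $\ga^{(\si)}$ function that equals $1$ for $s\leq1$ and
$1+\exp(-(s-1)^{-1/(\si-1)})$ for $s>1$.

In both cases $\chi(s)>1$ for $s>1$. In a development, the equations
$\nabla_\al(ru^\al)=\nabla_\al(Fu^\al)=0$ would make $\chi(s)=F/r$ constant along
the flow lines. But $\dot s>0$ on $\Si$, by \eqref{entropy} and \eqref{umbilic}.
So there is no development. \qed

\begin{remark}
The treatment of the Cauchy data in \cite{D} presumes $\pi^{00}\neq0$, that is,
$v\neq0$. Adding this hypothesis does not restore (E). Keep either of the last two
equations of state, with $r_0=2$ and $s_0=1$. Take the data induced at $\tau=0$ by
\begin{gather*}
g=d\tau^2-(dx^1)^2-a^2\big((dx^2)^2+(dx^3)^2\big),\qquad a=1+\sqrt{3\K}\,\tau,\\
C=2\big(a^{-2}\cosh\omega\,d\tau-\sinh\omega\,dx^1\big).
\end{gather*}
This form is closed and divergence-free. On $\Si$, the direction orthogonal to $u$
in the $(\tau,x^1)$-plane is an eigendirection of $B$, with eigenvalue
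$2\sqrt{3\K}\cosh\omega\sinh^2\omega$. Choose $\omega>0$ so that this equals
$r_0/(2\sv)$. Then $T^\al_\be$ acts on that plane as multiplication by $\varrho=3$,
and the constraints reduce to $a'(0)^2=3\K$, which holds. Now $v$ vanishes nowhere
and $B\neq0$, so the last paragraph of the proof again excludes a development.
\end{remark}

\appendix

\section{Symmetric hyperbolic systems.}\label{appendix}

A function is of class $\ga^{(\si)}$ if locally
$|\partial^\al f|\leq K^{1+|\al|}|\al|!^{\,\si}$ for some $K$ and all multi-indices
$\al$. The case $\si=1$ is analyticity. A smooth function on $M_T$ belongs to
$\ga^{m,(\si)}(M_T)$ if its derivatives of order at most $m$ are of class
$\ga^{(\si)}$ on each slice, uniformly in $t$.

Consider, for sections of a vector bundle with a fiber metric, the system
\begin{equation}\label{shs}
A^\mu(x,U)\,\partial_\mu U=b(x,U).
\end{equation}
The coefficients are smooth for $U$ in an open set $\cO$, the $A^\mu$ are
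symmetric, and $A^0$ is positive definite. We use the following classical facts.

\begin{theorem}\label{hyp}
Let $\Si$ be compact.
\begin{enumerate}
\item[(a)] Smooth Cauchy data with values in $\cO$ determine a unique smooth
solution of \eqref{shs} on some $M_T$. If a sequence of coefficients and data
converges in $C^\infty$ to the given ones, the corresponding solutions eventually
exist on a common slab and converge there in $C^\infty$.
\item[(b)] Let $g$ be a Lorentzian metric on $M_T$ with $dt$ timelike. Consider a
linear homogeneous symmetric system with $A^\mu\xi_\mu>0$ for all future timelike
$\xi$. A smooth solution that is defined near $J_g^-(z)$ and vanishes on
$J_g^-(z)\cap\Si$ vanishes at $z$.
\end{enumerate}
\end{theorem}

Part (b) follows from the energy estimate \cite[Theorem 5.3]{Baer}. Part (a) is
proved in Euclidean space in \cite{Kato}, and finite speed of propagation transfers
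it to $\Si$. The next result is due to Alinhac and M\'etivier when $\si=1$
\cite{AM}. We include a proof by their method that covers all $\si$.

\begin{proposition}\label{gevrey}
Let $U$ be a smooth solution of \eqref{shs} on $M_T$. If the coefficients and
$U(0,\cdot)$ are of class $\ga^{(\si)}$, $\si\geq1$, then
$U\in\ga^{m,(\si)}(M_T)$ for every $m$.
\end{proposition}

\begin{proof}
Take finitely many coordinate balls of radius $\delta$ whose concentric halves
cover $\Si$, and let $\la$ exceed all characteristic speeds in these charts. It
suffices to work in one truncated cone $|x-x_0|\leq\delta-\la t$,
$0\leq t\leq\delta/(2\la)$, and then repeat finitely many times. Adjoin $x$ to $U$,
with $\partial_tx=0$, and write the system as
$\partial_tU=L^i(U)\partial_iU+L^0(U)$.

Let $\|\cdot\|$ be a fixed multiple of the $H^2$ norm on the sections of the cone,
summed over components and scaled to be submultiplicative. The standard energy
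estimate gives a constant $K_0\geq1$ such that, for all smooth $W$,
\begin{equation}\label{energy}
\|W(t)\|\leq K_0\Big(\|W(0)\|
+\int_0^t\|\partial_tW-L^i(U)\partial_iW\|\,dt'\Big).
\end{equation}
The derivatives of each $L=L^\mu$ with respect to $U$ satisfy
$\|L^{(\ell)}(U)\|\leq K_1^\ell\,\ell!^{\,\si}$ for $\ell\geq1$. For spatial
multi-indices, put
\[
e_k=\max_{|\al|=k}\frac{\|\partial^\al U\|}{k!},\qquad
m_k=\frac{(k-1)!^{\,\si-1}}{k^2},\qquad \zeta=\zeta_0e^{\Lambda t}.
\]
Fix $a>0$ with $e_1\leq a$ throughout the cone. Then fix $\zeta_0\geq14K_1a$ so
that $K_0e_k(0)\leq\frac a4m_k\zeta_0^{k-1}$ for all $k\geq2$. The constant
$\Lambda$ is chosen below. We prove by induction on $k$ that
\begin{equation}\label{induction}
e_k\leq a\,m_k\,\zeta^{k-1}.
\end{equation}

The case $k=1$ holds. Let $k\geq2$, and suppose that \eqref{induction} holds on
$[0,t]$ for all orders up to $k$. For positive integers with $j_1+\dots+j_\ell=j$,
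we use the elementary inequalities
\[
\sum_{j_1+\dots+j_\ell=j}\ \prod_i j_i^{-2}\leq7^{\ell-1}j^{-2},\qquad
\ell!\prod_i(j_i-1)!\leq\ell\,(j-1)!\,.
\]
For $1\leq|\be|=j\leq k$, the Fa\`a di Bruno formula gives
\[
\frac{\|\partial^\be L(U)\|}{j!}
\leq\sum_{\ell=1}^jK_1^\ell\,\ell!^{\,\si-1}
\sum_{j_1+\dots+j_\ell=j}e_{j_1}\cdots e_{j_\ell}
\leq a'm_j\zeta^{j-1},
\]
where $a'=K_1a\sum_{\ell\geq1}\ell^{\si-1}2^{1-\ell}$. For $W=\partial^\al U$ with
$|\al|=k$, the Leibniz rule then bounds the integrand of \eqref{energy}, divided by
$k!$, by
\[
3\sum_{j=1}^ka'm_j\zeta^{j-1}(k-j+1)\,e_{k-j+1}+a'm_k\zeta^{k-1}
\leq k\,a''m_k\zeta^{k-1},
\]
where $a''=21aa'+a'$. Since
$\int_0^t\zeta^{k-1}\leq\zeta(t)^{k-1}/((k-1)\Lambda)$, we obtain
\[
e_k(t)\leq\Big(\frac a4+\frac{2K_0a''}{\Lambda}\Big)m_k\,\zeta(t)^{k-1}.
\]
With $\Lambda=8K_0a''/a$, which does not depend on $k$, this improves
\eqref{induction} by a factor of two. By continuity in $t$, \eqref{induction} holds
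in the whole cone.

Sobolev embedding now gives $U\in\ga^{0,(\si)}$. By the equation, each
$\partial_t^mU$ is a $\ga^{(\si)}$ function of finitely many spatial derivatives of
$U$, and such compositions preserve the class.
\end{proof}

\end{document}
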